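\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title{A universal reference body for the approximation\\ of valuations by mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is one convex body $C\subset\R^n$ such that every continuous, translation invariant valuation of degree $k\le n-1$ is a locally uniform limit of differences $V(K[k],L,C[n-k-1])-c\,V(K[k],C[n-k])$. Thus McMullen's conjecture holds with two mixed volumes, in which only one reference body depends on the valuation. For $k\ge1$ both numbers are optimal. A typical convex body can serve as $C$, and so can certain bodies with support function of class $C^{1,1}$. For $2\le k\le n-2$, no body with support function of class $C^{2,\alpha}$ can.
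\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $\K(\R^n)$ be the space of convex bodies in $\R^n$ with the Hausdorff metric. A \emph{valuation} is a function $\mu:\K(\R^n)\to\R$ that satisfies $\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$ whenever $K$, $L$ and $K\cup L$ are convex bodies. We write $\Val_k(\R^n)$ for the continuous, translation invariant valuations that are homogeneous of degree $k$. If $B$ denotes the Euclidean unit ball, then $\|\mu\|=\sup_{K\subset B}|\mu(K)|$ is a complete norm on this space, and convergence in norm is the same as uniform convergence on compact subsets of $\K(\R^n)$.

The basic examples are the mixed volumes $K\mapsto V(K[k],L_1,\dots,L_{n-k})$, where square brackets indicate repetition of an argument. McMullen \cite{McM80} conjectured that all other elements arise from these by taking linear combinations and limits. Alesker derived this from his Irreducibility Theorem.

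\begin{theorem}[Alesker \cite{Ale01}]\label{thm:Alesker}
The valuations $K\mapsto V(K[k],L_1,\dots,L_{n-k})$ with $L_i\in\K(\R^n)$ span a dense subspace of $\Val_k(\R^n)$.
\end{theorem}

Knoerr then showed that the length of the linear combinations can be bounded, and that all but one of the reference bodies in each term can be fixed in advance. Let $S_{n-1}$ denote the mixed area measure.

\begin{theorem}[Knoerr \cite{Kno23}]\label{thm:Knoerr}
Let $0\le k\le n-1$ and $N=\binom{n+1}{2}+1$. For suitable ellipsoids $\mathcal E_1,\dots,\mathcal E_N$, the valuations
\[
K\mapsto\sum_{\alpha\in\mathbb N^N,\ |\alpha|=n-k-1}\int_{S^{n-1}}g_\alpha\,dS_{n-1}(K[k],\mathcal E_1[\alpha_1],\dots,\mathcal E_N[\alpha_N]),\qquad g_\alpha\in C^\infty(S^{n-1}),
\]
are dense in $\Val_k(\R^n)$. Hence so are the linear combinations of at most $2\binom{\binom{n+1}{2}+n-k-1}{n-k-1}$ mixed volumes.
\end{theorem}

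In fact, every smooth valuation is exactly such a sum. According to \cite{Kno23}, van Handel observed independently that smooth valuations are finite linear combinations of mixed volumes. More recently, Hofst\"atter and Knoerr \cite{HK25} gave a new proof of the Irreducibility Theorem, and Knoerr \cite{Kno26} obtained the finite representation without it, together with an analogue for area measures that involves the same number of terms. Question~1 in \cite{Kno23} asks for the least number $N_{n,k}$ of mixed volumes that suffices for the approximation. It is noted there that $N_{n,1}=N_{n,n-1}=2$, by results of Goodey and Weil \cite{GW84} and of McMullen \cite{McM80}.

Our main result replaces all the tuples of ellipsoids in Theorem \ref{thm:Knoerr} by a single body, which depends neither on the valuation nor on its degree.

\begin{theorem}\label{thm:main}
There is a convex body $C\in\K(\R^n)$ with the following property. For all $0\le k\le n-1$, $1\le r\le n-k$ and $\mu\in\Val_k(\R^n)$, there are smooth convex bodies $L_j$ of positive Gauss curvature and numbers $c_j>0$ such that
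\begin{equation}\label{eq:main}
\mu(K)=\lim_{j\to\infty}\Big(V(K[k],L_j[r],C[n-k-r])-c_j\,V(K[k],C[n-k])\Big)
\end{equation}
uniformly on compact subsets of $\K(\R^n)$. The bodies with this property form a dense $G_\delta$ subset of $\K(\R^n)$. Among them are origin symmetric bodies, arbitrarily close to $B$, whose support functions belong to $C^{1,1}(S^{n-1})$.
\end{theorem}

We call such a body \emph{universal}. For $r=1$, formula \eqref{eq:main} has two terms, and only one of their arguments varies with $j$. Neither number can be lowered if $1\le k\le n-1$. Indeed, a limit of multiples of mixed volumes does not change sign, whereas the difference of the volumes of the projections onto two distinct $k$-dimensional subspaces does. Moreover, finitely many fixed mixed volumes span only a finite dimensional subspace. In particular, $N_{n,k}=2$. At the other extreme, $r=n-k$, each of the two mixed volumes involves just one reference body.

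The case $r=1$ also shows that one integral can take the place of the sum in Theorem \ref{thm:Knoerr}.

\begin{corollary}\label{cor:area}
If $C$ is universal and $0\le k\le n-1$, then the valuations
\[
K\mapsto\int_{S^{n-1}}f\,dS_{n-1}(K[k],C[n-k-1]),\qquad f\in C(S^{n-1}),
\]
form a dense linear subspace of $\Val_k(\R^n)$. If $C$ is origin symmetric, then even (odd) valuations can be approximated using even (odd) functions $f$.
\end{corollary}

This should be compared with McMullen's theorem \cite{McM80} that $\Val_{n-1}(\R^n)$ consists of the integrals of continuous functions against the surface area measure.

Our reference body is less regular than the ellipsoids in Theorem \ref{thm:Knoerr}. The next result shows that this cannot be avoided, and that the class $C^{1,1}$ in Theorem \ref{thm:main} is best possible on the H\"older scale when $n\ge4$.

\begin{theorem}\label{thm:regular}
Let $2\le k\le n-2$ and $0<\alpha<1$. Suppose that there is a point of $S^{n-1}$ near which the support functions of $C_1,\dots,C_{n-k-1}\in\K(\R^n)$ are of class $C^{2,\alpha}$ and have positive definite tangential Hessians. Then the valuations
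\[
K\mapsto\int_{S^{n-1}}f\,dS_{n-1}(K[k],C_1,\dots,C_{n-k-1}),\qquad f\in C(S^{n-1}),
\]
are not dense in $\Val_k(\R^n)$. The same conclusion holds if $C_1=\dots=C_{n-k-1}$ is any body with support function in $C^{2,\alpha}(S^{n-1})$.
\end{theorem}

We now outline the proof of Theorem \ref{thm:main}. Differentiation with respect to Minkowski addition reduces the problem to the degree $n-2$. In a chart of the sphere, a mixed volume of this degree is obtained by integrating a field of symmetric matrices against the cofactor matrix of the Hessian of $h_K$. The cofactor matrix is divergence free, so symmetric gradients $\nabla^sw$ do not contribute. If $u$ denotes the support function of $C$ in the chart, we therefore want to approximate an arbitrary matrix field uniformly by fields of the form
\[
f\,\nabla^2u+\nabla^sw .
\]
For a fixed smooth $u$ this is an overdetermined problem when $n\ge4$. We show that it can be solved to any given accuracy after a small perturbation of $u$ that preserves convexity. The perturbation makes $\nabla^2u$ nearly degenerate on nested families of thin layers, where the problem loses one dimension. Baire's theorem then provides a body that works for all fields and all accuracies at once.

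Adding ever faster oscillations in layers is the basic technique of convex integration, which goes back to Nash \cite{Nas54}; see M\"uller and \v Sver\'ak \cite{MS03} for constructions with laminates. Lewicka and Pakzad \cite{LP17} and Lewicka \cite{Lew22} used it, also modulo symmetric gradients, to construct non-convex weak solutions of Monge--Amp\`ere equations and systems. The expression displayed above is the linearized strain of shell theory, compare \cite{LMP10}. The particular difficulty here is that the oscillations may not destroy the convexity of $u$. Localization of valuations to charts of the sphere is used in \cite{HK25,Kno26}, and category arguments in convexity are surveyed in \cite{Gru93}.

Section \ref{sec:prelim} collects the facts on mixed volumes that we need. The approximation of matrix fields is carried out in Section \ref{sec:fields}. Theorem \ref{thm:main} and Corollary \ref{cor:area} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:regular} in Section \ref{sec:regular}. We end with some open questions in Section \ref{sec:questions}.

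\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed volumes as valuations}

Our reference for convex bodies is \cite{Sch14}. Functions on $S^{n-1}$ are identified with their $1$-homogeneous extensions. The tangential Hessian $D^2g(x)$ is the restriction of the Hessian of this extension to $x^\perp$. Let $\K^\infty_+$ be the set of bodies $K$ whose support function $h_K$ is smooth and satisfies $D^2h_K>0$. These are the smooth bodies of positive Gauss curvature. Every $g\in C^2(S^{n-1})$ with $D^2g\ge0$ is a support function, so every $C^2$ function is a difference of support functions.

Averaging the rotations of $h_K$ against a smooth approximate identity on $\mathrm{SO}(n)$ yields smooth support functions. They converge to $h_K$ uniformly, and locally in $C^2$ on any open set where $h_K$ is of class $C^2$. This \emph{smoothing} is Minkowski additive, fixes $B$, and preserves inclusions and origin symmetry. Taking convex combinations with $B$, we see that $\K^\infty_+$ is dense in $\K(\R^n)$, and that the supremum defining $\|\mu\|$ may be restricted to $\K^\infty_+$.

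We extend the mixed volume multilinearly to differences of support functions, and we do not distinguish between $L$ and $h_L$ in its arguments. Recall that
\begin{equation}\label{eq:area}
V(f,K_1,\dots,K_{n-1})=\frac1n\int_{S^{n-1}}f\,dS_{n-1}(K_1,\dots,K_{n-1}).
\end{equation}
For functions of class $C^2$ we have, in terms of the mixed discriminant $D_{n-1}$,
\begin{equation}\label{eq:discriminant}
V(f,g_1,\dots,g_{n-1})=\frac1n\int_{S^{n-1}}f\,D_{n-1}(D^2g_1,\dots,D^2g_{n-1})\,d\mathcal H^{n-1}.
\end{equation}
If $g_1,\dots,g_m$ are differences of support functions, define $\nu(g_1,\dots,g_m)\in\Val_{n-m}(\R^n)$ by
\[
\nu(g_1,\dots,g_m)(K)=V(K[n-m],g_1,\dots,g_m).
\]
Since $V$ is uniformly continuous on compact sets, $\nu(L_1,\dots,L_m)$ depends continuously in norm on the bodies $L_1,\dots,L_m$. By multilinearity, this remains true if some of the bodies are replaced by fixed differences of support functions. Note also that $\Val_k(\R^n)$ is separable, as it embeds isometrically into the continuous functions on the compact metric space $\{K\in\K(\R^n):K\subset B\}$.

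\begin{lemma}\label{lem:Lambda}
Let $g$ be a difference of support functions and $1\le k\le n$. There is a bounded linear operator $\Lambda_g:\Val_k(\R^n)\to\Val_{k-1}(\R^n)$ such that $\Lambda_g\,\nu(g_1,\dots,g_{n-k})=\nu(g_1,\dots,g_{n-k},g)$ for all differences of support functions $g_1,\dots,g_{n-k}$.
\end{lemma}

\begin{proof}
It suffices to treat $g=h_L$. By a theorem of McMullen \cite{McM77}, $\mu(sK+tL)$ is a homogeneous polynomial of degree $k$ in $s,t\ge0$ for every $\mu\in\Val_k(\R^n)$. Put $\Lambda_g\mu(K)=\frac1k\frac{d}{dt}\big|_{0}\mu(K+tL)$. This is homogeneous of degree $k-1$ in $K$, and it is a linear combination of $\mu(K+jL)$, $0\le j\le k$, with coefficients depending only on $k$. Hence $\Lambda_g$ maps boundedly into $\Val_{k-1}(\R^n)$. The formula follows from the multilinearity of $V$.
\end{proof}

\subsection{Mixed volumes in a chart}

Let $\Sym_d$ be the space of real symmetric $d\times d$ matrices and $I$ the identity matrix. We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_\infty$ for the corresponding supremum norms. Further, $\sym M=\frac12(M+M^T)$ and $a\odot b=\sym(ab^T)$. On $\R^d$, the Hessian is denoted by $\nabla^2$, and the symmetric part of the Jacobi matrix of a vector field $w$ by $\nabla^sw$.

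Now let $d=n-1$. Given an open hemisphere, choose orthonormal coordinates in which it is $\{x_n>0\}$, and parametrize it by $x=(y,1)/\rho$, where $y\in\R^d$ and $\rho=\sqrt{1+|y|^2}$. For a function $g$ on the sphere put $\hat g(y)=g(y,1)=\rho\, g(x)$. In this way, functions with compact support in the hemisphere correspond to functions with compact support in $\R^d$. The Hessian of $g$ is homogeneous of degree $-1$ and annihilates $x$, so
\begin{equation}\label{eq:Hessian}
\nabla^2\hat g(y)=\rho^{-1}\,\pi_y^T\,D^2g(x)\,\pi_y ,
\end{equation}
where $\pi_y:\R^d\times\{0\}\to x^\perp$ is the orthogonal projection. As $|\det\pi_y|=\rho^{-1}$ and $d\mathcal H^{n-1}(x)=\rho^{-d-1}dy$, it follows that on the hemisphere
\begin{equation}\label{eq:chart}
f\,D_d(D^2g_1,\dots,D^2g_d)\,d\mathcal H^{n-1}=\hat f\,D_d(\nabla^2\hat g_1,\dots,\nabla^2\hat g_d)\,dy .
\end{equation}

\begin{lemma}\label{lem:norm}
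For every bounded open set $U\subset\R^d$ there is a constant $c_U$ with the following property. If $f_1,f_2,g_1,g_2\in C^\infty(S^{n-1})$, where $f_1,f_2$ are supported in the part of the hemisphere parametrized by $U$, and if $w\in C_c^\infty(U,\R^d)$, then
\[
\|\nu(f_1,g_1)-\nu(f_2,g_2)\|\le c_U\,\big\|\hat f_1\nabla^2\hat g_1-\hat f_2\nabla^2\hat g_2-\nabla^sw\big\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $K\in\K^\infty_+$ with $K\subset B$, and let $T$ be the cofactor matrix of $\nabla^2\hat h_K$. It is positive definite, its rows are divergence free, and $D_d(X,\nabla^2\hat h_K[d-1])=\frac1d\tr(TX)$ for $X\in\Sym_d$. In particular, $\int\tr(T\nabla^sw)\,dy=0$. If $R$ denotes the matrix field on the right hand side of the claim, then \eqref{eq:discriminant} and \eqref{eq:chart} give
\[
|\nu(f_1,g_1)(K)-\nu(f_2,g_2)(K)|=\frac1{nd}\Big|\int_U\tr(TR)\,dy\Big|\le\frac{\|R\|_\infty}{nd}\int_U\tr T\,dy .
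\]
Choose $\kappa>0$ with $\hat h_B\nabla^2\hat h_B\ge\kappa I$ on $U$. The same two formulas show that
\[
\frac{\kappa}{nd}\int_U\tr T\,dy\le V(B,B,K[n-2])\le\vol_n(B),
\]
so we can take $c_U=\vol_n(B)/\kappa$.
\end{proof}

\section{An approximation result for symmetric matrix fields}\label{sec:fields}

In this section $d\ge1$ is arbitrary. A \emph{triple} $\tau=(\varphi,f,w)$ consists of two smooth functions $\varphi,f$ and a smooth vector field $w$ on $\R^d$. For a symmetric matrix $H$, or a field of such matrices, we set
\[
E_H(\tau)=f\,(H+\nabla^2\varphi)+\nabla^sw .
\]

\begin{proposition}\label{prop:key}
Let $U\subset\R^d$ be open and bounded, let $H\in C^\infty(U,\Sym_d)$ be positive definite at every point, and let $\Phi\in C_c^\infty(U,\Sym_d)$. For every $\eps>0$ there is a triple $\tau=(\varphi,f,w)$ with compact support in $U$ such that
\[
-H<\nabla^2\varphi<\eps I\ \text{ on }U,\qquad\|\varphi\|_{C^1}<\eps,\qquad\|\Phi-E_H(\tau)\|_\infty<\eps .
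\]
\end{proposition}

The proof is by induction on $d$, and most of the work concerns constant matrices. For a positive definite $H\in\Sym_d$ and $\sigma>0$ let
\[
Z(H,\sigma)=\{X\in\Sym_d:-H<X<\sigma I\}.
\]
This is a convex open neighborhood of $0$. Call a triple \emph{$(H,\sigma)$-admissible} if its components and each of their derivatives are bounded on $\R^d$, and $\nabla^2\varphi$ takes its values in a compact subset of $Z(H,\sigma)$. For $A\in\Sym_d$ put
\[
W_\sigma(H,A)=\inf\big\{\|A-E_H(\tau)\|_\infty:\tau\text{ is $(H,\sigma)$-admissible}\big\}.
\]
Since $E_H(\tau)$ is linear in $(f,w)$, we have for $t\in\R$
\begin{equation}\label{eq:Wbasic}
W_\sigma(H,tA)=|t|\,W_\sigma(H,A),\qquad W_\sigma(H,A)\le W_\sigma(H,A')+|A-A'| .
\end{equation}
If $g$ is an invertible matrix, then passing from $\tau$ to $(\varphi\circ g,\,f\circ g,\,g^Tw\circ g)$ shows that
\begin{equation}\label{eq:Wlinear}
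W_{|g|^2\sigma}(g^THg,\,g^TAg)\le|g|^2\,W_\sigma(H,A).
\end{equation}

Admissible triples can be cut off as follows. Let $\beta,\psi$ be smooth functions, bounded together with each of their derivatives, such that $0\le\psi\le1$ and $\psi=1$ on $\supp\beta$. For $\lambda\ge1$ define $\tau^\lambda=(\varphi^\lambda,f^\lambda,w^\lambda)$ by
\[
\varphi^\lambda(y)=\lambda^{-2}\psi(y)\varphi(\lambda y),\qquad f^\lambda(y)=\beta(y)f(\lambda y),\qquad w^\lambda(y)=\lambda^{-1}\beta(y)w(\lambda y).
\]
Uniformly in $y$, we then have
\[
\nabla^2\varphi^\lambda(y)=\psi(y)(\nabla^2\varphi)(\lambda y)+O(\lambda^{-1}),\qquad E_H(\tau^\lambda)(y)=\beta(y)E_H(\tau)(\lambda y)+O(\lambda^{-1}).
\]
As $Z(H,\sigma)$ is open, convex and contains $0$, the triple $\tau^\lambda$ is again $(H,\sigma)$-admissible for large $\lambda$. It is supported in $\supp\psi$ and satisfies
\begin{equation}\label{eq:cutoff}
\|\beta A-E_H(\tau^\lambda)\|_\infty\le\|\beta\|_\infty\|A-E_H(\tau)\|_\infty+O(\lambda^{-1}).
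\end{equation}

Our first lemma concentrates a matrix of the form $\xi\odot b$ on layers orthogonal to $\xi$, and lowers $H$ on these layers. The point is that the constant does not deteriorate when the lowered matrix becomes degenerate.

\begin{lemma}\label{lem:layers}
For every $\sigma>0$ there is a constant $c_\sigma$ with the following property. Let $H\in\Sym_d$, $\xi\in\R^d$ with $|\xi|\le1$, and $0\le s\le1$ be such that $H'=H-s\,\xi\xi^T$ is positive definite. Then, for all $b_1,b_2\in\R^d$,
\[
W_\sigma\big(H,\xi\odot(b_1+b_2)\big)\le c_\sigma\max_{i=1,2}W_\sigma(H',\xi\odot b_i).
\]
\end{lemma}

\begin{proof}
We first fix some smooth $1$-periodic functions on $\R$ that depend only on $\sigma$. Take $F$ with $-1\le F''\le\sigma/2$ and $F''=-1$ on some short open interval $J$. Take $\psi_1,\psi_2$ with values in $[0,1]$ and disjoint supports contained in $J+\mathbb Z$, together with functions $\beta_1,\beta_2$ of mean value $1$ such that $\psi_i=1$ on $\supp\beta_i$. Let $G_i$ be a primitive of $1-\beta_i$, which is again periodic. Put $c_\sigma=\max_i\|\beta_i\|_\infty$. We regard all of these as functions on $\R^d$ by composing them with $y\mapsto\langle\xi,y\rangle$.

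Let $\tau_1,\tau_2$ be $(H',\sigma)$-admissible, form $\tau_i^\lambda$ using $\beta_i$ and $\psi_i$, and set
\[
\tau=(\varphi,f,w)=(sF,\ 0,\ G_1b_1+G_2b_2)+\tau_1^\lambda+\tau_2^\lambda .
\]
On $\supp\psi_i$ we have $\nabla^2\varphi=-s\,\xi\xi^T+\nabla^2\varphi_i^\lambda$, and $-s\,\xi\xi^T+Z(H',\sigma)\subset Z(H,\sigma)$. Outside these two supports, $\nabla^2\varphi$ lies in the compact subset $\{t\,\xi\xi^T:-s\le t\le\sigma/2\}$ of $Z(H,\sigma)$. Thus $\tau$ is $(H,\sigma)$-admissible for large $\lambda$.

We have $H+\nabla^2\varphi=H'+\nabla^2\varphi_i^\lambda$ on $\supp\psi_i$, and $\nabla^s(G_ib_i)=(1-\beta_i)\,\xi\odot b_i$. Therefore
\[
\xi\odot(b_1+b_2)-E_H(\tau)=\sum_{i=1}^2\big(\beta_i\,\xi\odot b_i-E_{H'}(\tau_i^\lambda)\big).
\]
The two summands have disjoint supports. Apply \eqref{eq:cutoff}, let $\lambda\to\infty$, and take the infimum over $\tau_1$ and $\tau_2$.
\end{proof}

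Using $d$ nearly parallel families of layers, we can concentrate $\xi\odot b$ even on the interiors of the cells of a lattice, at the cost of a small error. This will allow us to pass between constant and variable coefficients.

\begin{lemma}\label{lem:cells}
Let $\xi\in\R^d$ and $\eps>0$. There are a lattice $\Gamma\subset\R^d$ with an open fundamental parallelotope $Q$ and smooth $\Gamma$-periodic functions $\beta,G$ such that $\beta$ vanishes near $\partial Q$ and
\[
\|(1-\beta)\xi-\nabla G\|_\infty<\eps .
\]
\end{lemma}

\begin{proof}
Let $\beta_0:\R\to[0,2]$ be smooth, $1$-periodic, of mean value $1$, and zero near $\mathbb Z$. Let $G_0$ be a primitive of $1-\beta_0$. Choose a basis $\xi_1,\dots,\xi_d$ of $\R^d$ with $|\xi_i-\xi|<2^{-d-1}\eps$. For $\lambda\ge1$ put $t_i(y)=\lambda^i\langle\xi_i,y\rangle$ and $\beta_i=\beta_0\circ t_i$, and define
\[
\beta=\beta_1\cdots\beta_d,\qquad G=\sum_{i=1}^d\lambda^{-i}\beta_1\cdots\beta_{i-1}\,(G_0\circ t_i).
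\]
Let $\Gamma$ be the set where all $t_i$ are integers, and $Q$ the set where $0<t_i<1$ for all $i$. The gradient of $\beta_1\cdots\beta_{i-1}$ is $O(\lambda^{i-1})$, and $1-\beta=\sum_i\beta_1\cdots\beta_{i-1}(1-\beta_i)$. Hence
\[
(1-\beta)\xi-\nabla G=\sum_{i=1}^d\beta_1\cdots\beta_{i-1}(1-\beta_i)(\xi-\xi_i)+O(\lambda^{-1}).
\]
The sum has norm at most $\eps/2$, so any sufficiently large $\lambda$ will do.
\end{proof}

The next lemma is the heart of the induction.

\begin{lemma}\label{lem:shear}
Let $d\ge2$, and assume that Proposition \ref{prop:key} holds in dimension $d-1$. Then
\[
W_\sigma(H,\xi\odot H\eta)=0
\]
for all $\sigma>0$, all positive definite $H\in\Sym_d$, and all non-zero $\xi,\eta\in\R^d$ with $\langle\xi,\eta\rangle=0$.
\end{lemma}

\begin{proof}
Write $I_t=\operatorname{diag}(1,\dots,1,t)$ for $0<t\le1$, and fix $\sigma>0$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:degenerate}
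\lim_{t\to0}W_\sigma(I_t,e_1e_1^T)=0 .
\end{equation}
Let $0<\eps<\sigma$. In $\R^{d-1}$, apply Lemma \ref{lem:cells} to the vector $e_1$, and then Proposition \ref{prop:key} with $U=Q$, $H=I$ and $\Phi=\beta\,e_1e_1^T$. Extend the resulting triple $\Gamma$-periodically and add $Ge_1$ to its vector field. This gives an $(I,\sigma)$-admissible triple $\tau=(\varphi,f,w)$ on $\R^{d-1}$ with $\|e_1e_1^T-E_I(\tau)\|_\infty<2\eps$. Regard it as a triple on $\R^d$ that is independent of $y_d$ and has $w_d=0$. It is then $(I_t,\sigma)$-admissible for every $t$, so $W_\sigma(I_t,e_1e_1^T)\le2\eps+t\|f\|_\infty$. This proves \eqref{eq:degenerate}.

\emph{Step 2.} Let $0<\delta<1$ and $\theta_\pm=(e_1\pm\delta e_d)/\sqrt2$. Let $g$ be the matrix with rows $\theta_+,e_2,\dots,e_{d-1},\theta_-$. Then $g^Tg=I_{\delta^2}$, so $|g|=1$, and
\[
g^TI_t\,g=I_{\delta^2}-(1-t)\,\theta_-\theta_-^T=:H'_t,\qquad g^Te_1e_1^Tg=\theta_+\theta_+^T .
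\]
By \eqref{eq:Wlinear} and \eqref{eq:degenerate}, $W_\sigma(H'_t,\theta_+\theta_+^T)\to0$ as $t\to0$. Since $\theta_+=\theta_-+\sqrt2\,\delta e_d$, we have
\[
\theta_+\theta_+^T=\theta_-\odot b+2\delta^2e_de_d^T,\qquad\text{where } b=\theta_-+2\sqrt2\,\delta e_d .
\]
We apply Lemma \ref{lem:layers} to the vector $\theta_-$, with $s=1-t$, $b_1=b$ and $b_2=0$. Together with \eqref{eq:Wbasic}, it gives
\[
W_\sigma(I_{\delta^2},\theta_+\theta_+^T)\le2\delta^2+c_\sigma W_\sigma(H'_t,\theta_-\odot b)\le2\delta^2+c_\sigma\big(2\delta^2+W_\sigma(H'_t,\theta_+\theta_+^T)\big).
\]
Now let $t\to0$. The roles of $\theta_+$ and $\theta_-$ can be exchanged, so
\begin{equation}\label{eq:theta}
W_\sigma(I_{\delta^2},\theta_\pm\theta_\pm^T)\le2(c_\sigma+1)\delta^2 .
\end{equation}

\emph{Step 3.} Put $b_\pm=\delta e_d\pm\frac12e_1$. Then $e_1\odot b_\pm=\pm\big(\theta_\pm\theta_\pm^T-\frac{\delta^2}{2}e_de_d^T\big)$, so \eqref{eq:Wbasic} and \eqref{eq:theta} yield $W_\sigma(I_{\delta^2},e_1\odot b_\pm)\le(2c_\sigma+3)\delta^2$. As $b_++b_-=2\delta e_d$, Lemma \ref{lem:layers} for the vector $e_1$ and $s=0$ shows that
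\[
2\delta\,W_\sigma(I_{\delta^2},e_1\odot e_d)\le c_\sigma(2c_\sigma+3)\delta^2 .
\]
We use the lemma a third time, for the vector $e_d$ with $s=1-\delta^2$, $b_1=e_1$ and $b_2=0$, and obtain
\[
W_\sigma(I,e_1\odot e_d)\le c_\sigma W_\sigma(I_{\delta^2},e_1\odot e_d)\le\tfrac12c_\sigma^2(2c_\sigma+3)\,\delta .
\]
Letting $\delta\to0$, we conclude that $W_\sigma(I,e_1\odot e_d)=0$ for every $\sigma>0$.

\emph{Step 4.} Let $H,\xi,\eta$ be as in the statement. The vectors $H^{-1/2}\xi$ and $H^{1/2}\eta$ are orthogonal, so there is an orthogonal matrix $R$ whose first and last rows are proportional to them. For $g=RH^{1/2}$ we have $g^Tg=H$, and $g^T(e_1\odot e_d)g$ is a non-zero multiple of $\xi\odot H\eta$. The claim follows from Step 3, \eqref{eq:Wlinear} and \eqref{eq:Wbasic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $d=1$ take $\varphi=0$, $w=0$ and $f=\Phi/H$. Let $d\ge2$, and assume the proposition in dimension $d-1$.

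Call a field $M\in C_c^\infty(U,\R^{d\times d})$ \emph{good} if, for every smooth positive definite field $H$ on $U$ and every $\eps>0$, the conclusion of the proposition holds with $\Phi=\sym(HM)$. Since we may take $M=H^{-1}\Phi$, it suffices to prove that all fields are good. The space $\R^{d\times d}$ is spanned by $I$ and the matrices $\eta\xi^T$ with $\langle\xi,\eta\rangle=0$, because the latter include $e_ie_j^T$ and $(e_i+e_j)(e_i-e_j)^T$ for $i\ne j$. For $a\in C_c^\infty(U)$, the triple $(0,a,0)$ shows that $aI$ is good. It remains to prove the following two claims.

\medskip
\emph{Claim 1. If $a\in C_c^\infty(U)$ and $\xi,\eta$ are non-zero orthogonal vectors, then $a\,\eta\xi^T$ is good.}

Here $\Phi=\xi\odot b$ with $b=aH\eta\in C_c^\infty(U,\R^d)$. By Lemma \ref{lem:cells}, we can choose $\Gamma,Q,\beta,G$ with
\begin{equation}\label{eq:G}
\|(1-\beta)\xi-\nabla G\|_\infty\,\|b\|_\infty<\eps/3 .
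\end{equation}
Let $z\in\supp a$. Lemma \ref{lem:shear} gives $W_\eps(H(z),\Phi(z))=0$. We apply \eqref{eq:cutoff} with the function $\beta|_Q\in C_c^\infty(Q)$ and a suitable $\psi\in C_c^\infty(Q)$. This yields a triple $\tau_z=(\varphi_z,f_z,w_z)$ with compact support in $Q$ such that
\begin{equation}\label{eq:frozen}
\nabla^2\varphi_z(\overline Q)\subset Z(H(y),\eps),\qquad\sup_{q\in Q}\big|\beta(q)\Phi(y)-E_{H(y)}(\tau_z)(q)\big|<\eps/3
\end{equation}
holds for $y=z$. By continuity, \eqref{eq:frozen} holds for all $y$ in an open neighborhood $U_z\subset U$ of $z$. Fix finitely many of these neighborhoods that cover $\supp a$.

If $\lambda$ is large, every cell $\lambda^{-1}(\gamma+\overline Q)$, $\gamma\in\Gamma$, that meets $\supp a$ is contained in one of the chosen sets $U_z$. Select one such $z$ for each of these cells, and define on the cell
\[
\tau(y)=\big(\lambda^{-2}\varphi_z,\ f_z,\ \lambda^{-1}w_z\big)(\lambda y-\gamma).
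\]
Put $\tau=0$ on all other cells. Then $\tau=(\varphi,f,w)$ is a triple with compact support in $U$, and $\|\varphi\|_{C^1}=O(\lambda^{-1})$. By \eqref{eq:frozen}, we have $-H<\nabla^2\varphi<\eps I$ and
\[
|\beta(\lambda y)\Phi(y)-E_H(\tau)(y)|<\eps/3\qquad\text{for all }y\in U .
\]
Finally, add the vector field $\lambda^{-1}G(\lambda y)b(y)$ to $w$. Its symmetric gradient is $(\nabla G)(\lambda y)\odot b(y)+O(\lambda^{-1})$, which by \eqref{eq:G} differs from $(1-\beta(\lambda y))\Phi(y)$ by at most $\eps/3+O(\lambda^{-1})$. For large $\lambda$, the new triple has all the required properties.

\medskip
\emph{Claim 2. If $M_1$ and $M_2$ are good, then so is $M_1+M_2$.}

Let $\tau_1$ be a triple for $H$ and $\sym(HM_1)$ with accuracy $\eps_1$. The field $H_1=H+\nabla^2\varphi_1$ is smooth and positive definite, so there is a triple $\tau_2$ for $H_1$ and $\sym(H_1M_2)$ with accuracy $\eps_2$. Put
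\[
\tau=\big(\varphi_1+\varphi_2,\ f_1+f_2,\ w_1+w_2-M_2^T\nabla\varphi_1-f_1\nabla\varphi_2\big).
\]
Then
\begin{align*}
E_H(\tau)-\sym\big(H(M_1+M_2)\big)={}&\big[E_H(\tau_1)-\sym(HM_1)\big]+\big[E_{H_1}(\tau_2)-\sym(H_1M_2)\big]\\
&+\big[\sym(\nabla^2\varphi_1\,M_2)-\nabla^s(M_2^T\nabla\varphi_1)\big]\\
&+\big[f_1\nabla^2\varphi_2-\nabla^s(f_1\nabla\varphi_2)\big].
\end{align*}
The second derivatives cancel in each of the last two brackets. The right hand side is therefore bounded by
\[
\eps_1+\eps_2+c\,\|M_2\|_{C^1}\,\eps_1+c\,\|f_1\|_{C^1}\,\eps_2 ,
\]
where $c$ depends only on $d$. Moreover, $\varphi=\varphi_1+\varphi_2$ satisfies $H+\nabla^2\varphi=H_1+\nabla^2\varphi_2>0$, $\nabla^2\varphi<(\eps_1+\eps_2)I$ and $\|\varphi\|_{C^1}<\eps_1+\eps_2$. The claim follows by first choosing $\eps_1$ small, and then $\eps_2$ small depending on $f_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

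Let $\mathcal S$ be the set of origin symmetric Minkowski summands of $B$, that is, of all origin symmetric bodies $C$ for which $h_B-h_C$ is convex on $\R^n$. This is a closed subset of $\K(\R^n)$ that contains $B$. For $C\in\mathcal S$, the function $h_C$ is both convex and locally semiconcave on $\R^n\setminus\{0\}$, so $h_C\in C^{1,1}(S^{n-1})$.

In this section, $\mathcal C$ denotes either of the complete metric spaces $\K(\R^n)$ and $\mathcal S$. In the first case we put $\mathcal C_0=\K^\infty_+$. In the second case we let $\mathcal C_0$ consist of the origin symmetric $C\in\K^\infty_+$ with $D^2h_C<\mathrm{Id}$. In both cases $\mathcal C_0$ is a dense subset of $\mathcal C$: if $C'$ is a smoothing of $C\in\mathcal C$, then $(1-2t)C'+tB\in\mathcal C_0$ for $0<t<\frac12$.

For $C\in\K(\R^n)$ and $1\le m\le n$, consider the closed linear subspace
\[
\mathcal M_m(C)=\overline{\{\nu(f,C[m-1]):f\in C^\infty(S^{n-1})\}}\subset\Val_{n-m}(\R^n).
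\]

\begin{lemma}\label{lem:generic}
The bodies $C\in\mathcal C$ with $\mathcal M_2(C)=\Val_{n-2}(\R^n)$ are dense in $\mathcal C$.
\end{lemma}

\begin{proof}
Consider the valuations $\mu=\nu(f_1,g_1)$, where $f_1,g_1$ are smooth and $f_1$ has compact support in some open hemisphere. By Theorem \ref{thm:Alesker}, the density of $\K^\infty_+$, and a partition of unity, they span a dense subspace of $\Val_{n-2}(\R^n)$. By separability, countably many of them already do. As $\mathcal M_2(C)$ is a closed linear subspace, Baire's theorem reduces the lemma to the following assertion: for each such $\mu$ and each $\eps>0$, the set
\[
\mathcal U=\{C\in\mathcal C:\|\mu-\nu(f,C)\|<\eps\text{ for some }f\in C^\infty(S^{n-1})\}
\]
is open and dense in $\mathcal C$. It is open because $\nu(f,C)$ is continuous in $C$ for fixed $f$.

Let $C_0\in\mathcal C_0$. We work in the chart of a hemisphere that contains $\supp f_1$, and choose an open ball $U\subset\R^{n-1}$ containing $\supp\hat f_1$. Apply Proposition \ref{prop:key} to
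\[
H=\nabla^2\hat h_{C_0},\qquad\Phi=\hat f_1\nabla^2\hat g_1,
\]
with accuracy $\eps'$. Write the resulting triple as $(\hat\varphi,\hat f,w)$, where $\varphi,f\in C^\infty(S^{n-1})$ have compact support in the hemisphere. Define
\[
h(x)=\begin{cases}h_{C_0}(x)+\varphi(x)&\text{if }\mathcal C=\K(\R^n),\\ h_{C_0}(x)+\varphi(x)+\varphi(-x)&\text{if }\mathcal C=\mathcal S.\end{cases}
\]
In both cases $\nabla^2\hat h=H+\nabla^2\hat\varphi>0$. By \eqref{eq:Hessian}, and by symmetry in the second case, $D^2h>0$ on the whole sphere. In the second case we also have $H+\eps'I<\nabla^2\hat h_B$ on $\overline U$ when $\eps'$ is small, and then $D^2h<\mathrm{Id}$. Thus $h$ is the support function of a body $C\in\mathcal C_0$ whose Hausdorff distance from $C_0$ is less than $\eps'$. Lemma \ref{lem:norm} gives $\|\mu-\nu(f,C)\|\le c_U\eps'$. Hence $C\in\mathcal U$ for all small $\eps'$, and $\mathcal U$ is dense.
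\end{proof}

The degree $n-2$ controls all other degrees.

\begin{lemma}\label{lem:degrees}
If $\mathcal M_2(C)=\Val_{n-2}(\R^n)$, then $\mathcal M_m(C)=\Val_{n-m}(\R^n)$ for all $1\le m\le n$.
\end{lemma}

\begin{proof}
For $m=1$ this follows from Theorem \ref{thm:Alesker} and the density of $\K^\infty_+$. Assume that it holds for some $m<n$. By Lemma \ref{lem:Lambda},
\[
\Lambda_C\Val_{n-m}(\R^n)=\Lambda_C\,\mathcal M_m(C)\subset\mathcal M_{m+1}(C).
\]
Given convex bodies $L_1,\dots,L_{m+1}$, choose smooth functions $f_j$ with $\nu(f_j,C)\to\nu(L_1,L_2)$. Applying the bounded operators $\Lambda_{L_3},\dots,\Lambda_{L_{m+1}}$, we get
\[
\nu(L_1,\dots,L_{m+1})=\lim_{j\to\infty}\nu(f_j,C,L_3,\dots,L_{m+1})=\lim_{j\to\infty}\Lambda_C\,\nu(f_j,L_3,\dots,L_{m+1}).
\]
So $\mathcal M_{m+1}(C)$ contains every mixed volume of degree $n-m-1$, and Theorem \ref{thm:Alesker} completes the induction.
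\end{proof}

The bodies found so far need not be smooth, so $h_C+tf$ need not be convex for any $t>0$. A second application of Baire's theorem circumvents this.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\le r\le m\le n$, $\mu\in\Val_{n-m}(\R^n)$ and $\eps>0$, let $\mathcal U(m,r,\mu,\eps)$ be the set of all $C\in\mathcal C$ for which there are $L\in\K^\infty_+$ and $c>0$ with
\[
\big\|\mu-\nu(L[r],C[m-r])+c\,\nu(C[m])\big\|<\eps .
\]
This set is open. To see that it is dense, let $\mathcal O\subset\mathcal C$ be open and non-empty. By Lemmas \ref{lem:generic} and \ref{lem:degrees}, there are $C\in\mathcal O$ and $f\in C^\infty(S^{n-1})$ with $\|\mu-\nu(f,C[m-1])\|<\eps$. This inequality is stable under small changes of $C$, so we may assume that $C\in\mathcal O\cap\mathcal C_0$. For small $t>0$, the function $(rt)^{-1/r}(h_C+tf)$ is then the support function of a body $L\in\K^\infty_+$, and by multilinearity
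\[
\nu(L[r],C[m-r])-\frac1{rt}\,\nu(C[m])=\nu(f,C[m-1])+O(t)
\]
in norm. Hence $C\in\mathcal U(m,r,\mu,\eps)$.

A body $C\in\mathcal C$ is universal if and only if it lies in all the sets $\mathcal U(m,r,\mu,1/i)$, where $i\ge1$ is an integer and $\mu$ runs through a countable dense subset of $\Val_{n-m}(\R^n)$. The universal bodies in $\mathcal C$ therefore form a dense $G_\delta$ subset of $\mathcal C$. The two choices $\mathcal C=\K(\R^n)$ and $\mathcal C=\mathcal S$ give all the assertions of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:area}]
By \eqref{eq:area}, the expression in \eqref{eq:main} for $r=1$ is the integral of $f_j=\frac1n(h_{L_j}-c_jh_C)$ against $S_{n-1}(K[k],C[n-k-1])$. If $C=-C$, then replacing $K$ by $-K$ has the same effect on this integral as replacing $f_j(x)$ by $f_j(-x)$. For an even or odd valuation we may thus pass to the even or odd part of $f_j$.
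\end{proof}

\section{Reference bodies of higher regularity}\label{sec:regular}

To prove Theorem \ref{thm:regular}, we construct a non-zero continuous linear functional on $\Val_k(\R^n)$ that vanishes on the valuations in question. It is found first for constant Hessians, and then corrected by a perturbation argument.

Let $d=n-1$, and let $C^{l,\alpha}_0$ denote the space of functions in $C^{l,\alpha}(\R^d)$ that vanish outside the unit ball. We use two known results.
\begin{itemize}
\item For each $l\ge0$, the Bogovski\u{\i} operator maps $C_0^{l,\alpha}$ linearly and boundedly to $(C_0^{l+1,\alpha})^d$, and it is a right inverse of the divergence on functions with integral zero \cite[Theorem 3.2 and Remark 3.5]{CM10}.
\item If $A_3,\dots,A_d$ are positive definite, then the bilinear form $q(X,Y)=D_d(X,Y,A_3,\dots,A_d)$ on $\Sym_d$ satisfies Alexandrov's inequality $q(X,I)^2\ge q(X,X)q(I,I)$, with equality only if $X$ is a multiple of $I$ \cite[Section 5.5]{Sch14}. Since $q(I,I)>0$, this implies that $q$ is non-degenerate.
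\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Put $p=n-k-1\ge1$, so that $d=k+p\ge3$. We use the chart centered at the given point, and write $u_i=\hat h_{C_i}$ and $H_i=\nabla^2u_i(0)>0$. Let $\Pi_i=e_ie_i^T$. Fix a finite list $\mathbf A_1,\dots,\mathbf A_N$ of $(k-1)$-tuples of symmetric matrices that begins with
\[
\mathbf A_1=(\Pi_1,\Pi_3,\dots,\Pi_k),\qquad\mathbf A_2=(\Pi_2,\Pi_3,\dots,\Pi_k),
\]
and contains $(A,I[k-2])$ for all $A$ in a basis of $\Sym_d$.

Let $\mathcal X=(C_0^{2,\alpha})^N$, and let $\mathcal Y\subset C_0^{0,\alpha}$ be the closed subspace of functions that are $L^2$-orthogonal to all affine functions. For $v=(v_1,\dots,v_N)\in\mathcal X$ and small $t\ge0$ define
\begin{align*}
P_tv(y)&=\sum_{j=1}^ND_d\big(\nabla^2v_j(y),\mathbf A_j,(\nabla^2u_1)(ty),\dots,(\nabla^2u_p)(ty)\big),\\
P'v(y)&=\sum_{j=1}^ND_d\big(\nabla^2v_j(y),\mathbf A_j,\Pi_{k+1},\dots,\Pi_d\big).
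\end{align*}
Every argument of these mixed discriminants is the Hessian of a $C^2$ function of $y$. Polarized cofactor matrices of Hessians are divergence free, in the sense of distributions for $C^2$ functions. Hence each summand has the form $\sum_{a,b}\partial_a\partial_b(T_{ab}v_j)$ with continuous $T_{ab}$, and $P_t$ maps $\mathcal X$ boundedly into $\mathcal Y$. The $C^{0,\alpha}$ norm of $(\nabla^2u_i)(t\,\cdot)-H_i$ on the unit ball is $O(t^\alpha)$, so $P_t\to P_0$ in operator norm as $t\to0$.

\emph{Step 1: $P_0$ has a bounded right inverse $R:\mathcal Y\to\mathcal X$.} We have $P_0v=\sum_j\mathcal L_jv_j$, where
\[
\mathcal L_j\psi=D_d(\nabla^2\psi,\mathbf A_j,H_1,\dots,H_p)
\]
has constant coefficients. By the non-degeneracy noted above, each $\partial_a\partial_b$ is a linear combination of the operators $\mathcal L_j$. For $g\in\mathcal Y$, the Bogovski\u{\i} operator gives $g=\sum_a\partial_ag_a$ with $g_a\in C_0^{1,\alpha}$, and $\int g_a\,dy=-\int y_a\,g\,dy=0$. Applying it again, we obtain $g=\sum_{a,b}\partial_a\partial_bg_{ab}$, where $g_{ab}\in C_0^{2,\alpha}$ depends linearly and boundedly on $g$. This yields $R$.

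\emph{Step 2: There is $v\in\mathcal X$ with $P_0v=0$ and $P'v\ne0$.} For a smooth function $\psi$ supported in the unit ball, let $v=(\mathcal L_2\psi,-\mathcal L_1\psi,0,\dots,0)$. Then $P_0v=0$, whereas
\[
d!\,P'v=(\partial_2^2\mathcal L_2-\partial_1^2\mathcal L_1)\psi .
\]
Choose $\kappa>0$ with $H_i\ge\kappa I$ for all $i$. Mixed discriminants are monotone on positive semidefinite matrices. Hence the symbol of the last operator at $\zeta=e_2+e_d$ is
\[
D_d(\zeta\zeta^T,\Pi_2,\dots,\Pi_k,H_1,\dots,H_p)\ge\kappa^pD_d(\zeta\zeta^T,\Pi_1,\dots,\Pi_{d-1})=\frac{\kappa^p}{d!}>0 .
\]
The operator is therefore not zero, and $P'v\ne0$ for some $\psi$.

\emph{Step 3: Construction of the functional.} For small $t$, the operator $P_tR$ on $\mathcal Y$ is close to the identity and thus invertible. The element $v^t=v-R(P_tR)^{-1}P_tv$ satisfies $P_tv^t=0$ and tends to $v$ as $t\to0$. Fix $0<t<1$ so small that $P'v^t\neq0$ and that the $u_i$ are of class $C^{2,\alpha}$ near $\{|y|\le t\}$.

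Let $g_j\in C^2(S^{n-1})$ be the function supported in the hemisphere with $\hat g_j(y)=t^2v^t_j(y/t)$. Choose $q_{j,1},\dots,q_{j,k-1}\in C^\infty(S^{n-1})$ whose Hessians in the chart form the tuple $\mathbf A_j$ on the unit ball. Identifying $\Val_0(\R^n)$ with $\R$, we obtain from Lemma \ref{lem:Lambda} a continuous linear functional
\[
\ell=\sum_{j=1}^N\Lambda_{g_j}\Lambda_{q_{j,1}}\cdots\Lambda_{q_{j,k-1}}:\Val_k(\R^n)\to\R .
\]
For $f,h_1,\dots,h_p\in C^\infty(S^{n-1})$, formulas \eqref{eq:discriminant} and \eqref{eq:chart} give
\begin{equation}\label{eq:ell}
\ell\big(\nu(f,h_1,\dots,h_p)\big)=\frac1n\int_{|y|\le t}\hat f\,\sum_{j=1}^ND_d\big(\nabla^2\hat g_j,\mathbf A_j,\nabla^2\hat h_1,\dots,\nabla^2\hat h_p\big)\,dy .
\end{equation}
By smoothing the bodies $C_i$, we see that \eqref{eq:ell} also holds for $h_i=h_{C_i}$. In this case the sum equals $(P_tv^t)(y/t)=0$. Thus $\ell$ vanishes on the valuations in the theorem, first for smooth $f$, and then for continuous $f$ by uniform approximation. If instead we choose $h_i$ with $\nabla^2\hat h_i=\Pi_{k+i}$ on the unit ball, then the sum equals $(P'v^t)(y/t)$, and \eqref{eq:ell} is non-zero for a suitable $f$. Hence $\ell\ne0$, which proves the first assertion.

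Finally, let $C$ be any body with $h_C\in C^{2,\alpha}(S^{n-1})$. All support sets of $C$ are points, so $C$ either is a point or has non-empty interior. In the first case, all the valuations in question vanish. In the second case, $\int\det D^2h_C\,d\mathcal H^{n-1}$ is the surface area of $C$ and hence positive. So $D^2h_C$ is positive definite somewhere, and the first assertion applies.
\end{proof}

\section{Questions}\label{sec:questions}

Theorems \ref{thm:main} and \ref{thm:regular} do not decide what happens for the class $C^2$, which lies between $C^{2,\alpha}$ and $C^{1,1}$. The argument of Section \ref{sec:regular} depends on H\"older estimates and does not extend to it.

\begin{question}
For $n\ge4$, is there a universal body with support function of class $C^2$?
\end{question}

Our proof does not single out a particular universal body, and it gives no rate of convergence in \eqref{eq:main}.

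\begin{question}
Is there a simple explicit universal body for $n\ge4$? Can a zonoid be universal?
\end{question}

In low degrees, some of the copies of $C$ can be replaced by balls. For $1\le k\le n/2$, the hard Lefschetz theorem of Bernig and Br\"ocker \cite{BB07} states that $\Lambda_B^{n-2k}$ maps the smooth valuations of degree $n-k$ bijectively onto those of degree $k$, so this operator has dense image. Applying it to the dense subspace of $\Val_{n-k}(\R^n)$ from Corollary \ref{cor:area}, we find that, for universal $C$, the integrals against $S_{n-1}(K[k],C[k-1],B[n-2k])$ are dense in $\Val_k(\R^n)$.

\begin{question}
For which bodies $C_1,\dots,C_{n-k-1}$ are the integrals of continuous functions against $S_{n-1}(K[k],C_1,\dots,C_{n-k-1})$ dense in $\Val_k(\R^n)$?
\end{question}

\end{document}
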